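\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\nc}{\newcommand}
\nc{\C}{\mathbb C}
\nc{\Z}{\mathbb Z}
\nc{\T}{\otimes}
\nc{\g}{\mathfrak g}
\nc{\gh}{\widehat{\g}}
\nc{\h}{\mathfrak h}
\nc{\n}{\mathfrak n}
\nc{\bb}{\mathfrak b}
\nc{\s}{\mathfrak s}
\nc{\slt}{\mathfrak{sl}_2}
\nc{\la}{\lambda}
\nc{\La}{\Lambda}
\nc{\veps}{\varepsilon}
\nc{\oL}{\overline L}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newtheorem{rem}{Remark}[section]
\newtheorem{opr}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{utv}{Statement}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}
\title{Integrable $\gh$-modules as infinite fusion products}
\author{Claude}
\date{Autonomous unpublished manuscript}

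\begin{abstract}
Let $\g$ be a simple Lie algebra and let $D$ be the smallest nontrivial
$\g$-stable Demazure submodule of the level $k$ vacuum module. For arbitrary
irreducible $\g$-modules $\pi_1,\ldots,\pi_n$ and arbitrary evaluation
points, we arrange the fusion products $\pi_1*\ldots*\pi_n*D^{*s}$ into an
inductive system and prove that its limit is an integrable $\gh$-module of
level $k$. The graded multiplicities are given by the Feigin--Loktev
filtration on conformal coinvariants. For highest weights of level at most
$k$, the total multiplicities are the Verlinde numbers. For Demazure factors
we also obtain an alternating formula for the graded multiplicities.
\end{abstract}

\maketitle

\section{Introduction}
This paper deals with limits of fusion products as the number of factors
grows. For $\slt$, B.~Feigin and E.~Feigin \cite{FF1} showed that such a
limit is an integrable module over the affine algebra, and that the Verlinde
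algebra governs its decomposition. We prove this for every simple Lie algebra
and for arbitrary highest weights. We start with the definitions.

Let $\g=\n_-\oplus\h\oplus\n_+$ be a complex simple Lie algebra, $\theta$ its
highest root and $e_\theta,h_\theta,f_\theta$ the corresponding
$\slt$-triple. The irreducible $\g$-module $V(\la)$ with dominant highest
weight $\la$ is regarded as a graded module over $\g[t]=\g\T\C[t]$,
concentrated in degree zero. A $\g[t]$-module $T$ with a cyclic vector $u$ is
filtered by the spaces
$$T^{\le m}=U(\g[t])_{\le m}u,$$
where the index refers to the degree in $t$. For a $\g[t]$-module $\pi$ and
$z\in\C$, let $\pi(z)$ be the same space with $x\T p(t)$ acting as
$x\T p(t+z)$. Take finite-dimensional graded cyclic modules
$\pi_1,\ldots,\pi_n$ and distinct points $z_1,\ldots,z_n$. The product $u$ of
the cyclic vectors generates
\begin{equation}\label{T}
T=\pi_1(z_1)\T\ldots\T\pi_n(z_n),
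\end{equation}
and the fusion product of \cite{FL} is $\pi_1*\ldots*\pi_n=\gr T$.

Fix an integer $k\ge1$ and let $P_k$ be the set of dominant weights with
$\mu(h_\theta)\le k$. For $\mu\in P_k$ let $L_\mu$ be the irreducible
integrable $\gh$-module of level $k$ and highest weight $\mu$. With $v_0$ the
highest vector of $L_0$, put
$$v=(e_\theta t^{-1})^kv_0,\qquad D=U(\g[t])v\subset L_0.$$
For $\g=\slt$ one has $D=\C^{k+1}*\C^{k+1}$.

Let $\pi_i=V(\la_i)$, with the highest vectors as cyclic vectors. More
generally, the $\pi_i$ may be any graded highest weight modules in the sense
of definition \ref{hw}, for example graded quotients of local Weyl modules.
Let $\la$ be the weight of $u$ and $a=\la(h_\theta)$. Place copies of $D$ at
points $y_1,y_2,\ldots$, distinct from each other and from the $z_i$, and let
$\bar u_s$ be the cyclic vector of $\pi_1*\ldots*\pi_n*D^{*s}$. We show that
the rule
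\begin{equation}\label{map}
\bar u_s\mapsto e_\theta^{\,a+2ks}(f_\theta t)^{a+2ks+k}\,\bar u_{s+1}
\end{equation}
defines a homomorphism of $\g[t]$-modules. This gives a graded $\g[t]$-module
$$L^T=\varinjlim_s\ \pi_1*\ldots*\pi_n*D^{*s}.$$

Let $L_\mu^\vee$ be the restricted dual of $L_\mu$. The space of conformal
coinvariants $(L_\mu^\vee\T T)_{\g[t]}$ is filtered by the images of
$(L_\mu^\vee)_{\le j}\T u$, $j\ge0$ (see \cite{FL,FJKLM}). Write $C_\mu(T)$
for the associated graded space. Our main result (theorem \ref{main}) says
that \emph{the action of $\g[t]$ on $L^T$ extends to an integrable level $k$
action of $\gh$, and there is an isomorphism of graded $\gh$-modules}
\begin{equation}\label{dec}
L^T\cong\bigoplus_{\mu\in P_k}C_\mu(T)\T L_\mu .
\end{equation}
In particular, $L^T$ does not depend on the points $y_j$. If $\pi_i=V(\la_i)$
with $\la_i\in P_k$, then in the level $k$ Verlinde algebra of $\g$
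\begin{equation}\label{ver}
\sum_{\mu\in P_k}\dim C_\mu(T)\,[\mu]=[\la_1]\cdots[\la_n].
\end{equation}
In this case $L^T$ is also an infinite tensor product: it is an increasing
union of graded $\g[t]$-submodules which, as $\g$-modules, are isomorphic to
$\pi_1\T\ldots\T\pi_n\T D^{\T s}$ (corollary \ref{tensor}).

For $\g=\slt$, formula (\ref{ver}) for the multiplicities is due to
\cite{FF1}, and the graded multiplicities are restricted Kostka polynomials
\cite{FF1,FF2,FJKLM}. A limit with special factors for $\mathfrak{sl}_r$ was
constructed in \cite{Ke}. For general $\g$, the case $n=0$ is a theorem of
Fourier and Littelmann \cite{FoL}. The case of one factor $V(\la)$ was
conjectured by them and proved by Venkatesh \cite{V}. In these two cases the
limit is irreducible.

All these results use an explicit description of the finite fusion products.
Such descriptions now exist for large families of Demazure factors
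\cite{N,Du}, but not for general highest weights. There it is not even known
whether the fusion product is associative or independent of the points (see
\cite{Du,KM}). Our proof does not compute any finite fusion product. It
recognizes integrable modules among $\g[t]$-modules by a hard Lefschetz
property of the single operator $f_\theta t$. The limit has this property
because each map (\ref{map}) factors through a finite-dimensional
$\slt$-module. The property is also stable under extensions. Together with
complete reducibility, this lifts every homomorphism $L^T\to L_\mu$ to a
conformal block.

For the Demazure factors treated in \cite{Du} we prove more. The maps
(\ref{map}) are injective, and the graded dimension of $C_\mu(T)$ is an
alternating sum, over the affine Weyl group, of graded multiplicities in
$\pi_1*\ldots*\pi_n$. This covers all rectangular highest weights of level at
most $k$ for $\mathfrak{sl}_r$, and hence the modules of \cite{FF1}. A
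formula of this kind was proposed in \cite{FL} as a quantum Verlinde rule.
For $\slt$ see \cite{FJKLM}, and for coinvariants attached to Weyl modules
see \cite{KL}.

The plan of the paper is the following.

Section 2 contains the criterion of integrability (proposition \ref{crit}).

In section 3 we construct the maps (\ref{map}) and prove that $L^T$ is
integrable (proposition \ref{integr}).

In section 4 we prove the decomposition (\ref{dec}) (theorem \ref{main}) and
pass to the Verlinde algebra (corollary \ref{Ver}).

Section 5 contains the alternating formula (theorem \ref{alt}) and an
example, with reducible factors, in which the graded multiplicities depend on
the points $z_i$ (proposition \ref{ex}).

\begin{rem}
Two questions about general factors $V(\la_i)$, $\la_i\in P_k$, are left
open: whether the maps (\ref{map}) are always injective, and whether the
grading on $C_\mu(T)$ is independent of the $z_i$. The proofs of (\ref{dec})
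and (\ref{ver}) need neither.
\end{rem}

\section{Lefschetz picture}
\subsection{Notation. Two facts about $\slt$.}
We put $\gh=\g\T\C[t,t^{-1}]\oplus\C c$, with the invariant form normalized
by $(\theta,\theta)=2$, and grade it by $\deg t=1$. The highest vector of
$L_\mu$ has degree $0$, so $L_\mu$ lives in degrees $\le0$. A graded
homomorphism is one that is homogeneous of some degree. Let $e_i,h_i,f_i$ be
the Chevalley generators of $\gh$ and $(a_{ij})$ its Cartan matrix. The
generators with $i=0$ are denoted by
$$E=f_\theta t,\qquad H=c-h_\theta,\qquad F=e_\theta t^{-1},$$
and $\s$ is their span. The Lie algebra $\g[t]$ is generated by $\g$ and $E$.

From \cite{Kac} we use the Serre presentation of $\gh$ (Theorems 7.4 and
9.11), the character formula and the defining relations of $L_\mu$
(Theorem and Corollary 10.4), the complete reducibility of integrable modules
in the category $\mathcal O$ (\S10.7), and the Sugawara construction
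(\S12.8).

The following lemma is standard. We give the proof because our spaces are
infinite-dimensional.

\begin{lem}\label{sl2}
a). Let $X=\bigoplus_{r\in\Z}X_r$, let $H$ act on $X_r$ by $r$, and let $E$
be a locally nilpotent operator with $EX_r\subset X_{r+2}$. If
$E^r:X_{-r}\to X_r$ is bijective for all $r\ge0$, then $E$ and $H$ extend to
a locally finite action of $\s$.

b). Let $S$ be a linear map between locally finite $\s$-modules which
commutes with $E$ and shifts the eigenvalues of $H$ by $p\le0$. If $p<0$,
then $S=0$. If $p=0$, then $S$ commutes with $F$.
\end{lem}
\begin{proof}
a). For $r\ge0$ put $Q_r=X_{-r}\cap\ker E^{r+1}$. Since
$E^{r+2}:X_{-r-2}\to X_{r+2}$ is bijective, $X_{-r}=Q_r\oplus EX_{-r-2}$.
Iterating, we write $x\in X_{-r}$ as
$$x=\sum_{i<j}E^ix_i+E^jx',\qquad x_i\in Q_{r+2i},\quad x'\in X_{-r-2j}.$$
Then $E^{r+j}x=E^{r+2j}x'$, so $x'=0$ for large $j$. Thus
$X=\bigoplus_{r\ge0}\bigoplus_{i=0}^rE^iQ_r$. This is a direct sum of strings
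symmetric about $0$, and each string is an irreducible $\s$-module.

b). The source is spanned by the vectors $E^ix$ with $Fx=0$, $Hx=-rx$ and
$E^{r+1}x=0$. The vector $Sx$ has weight $p-r$ and is killed by $E^{r+1}$. For
$p<0$ this forces $Sx=0$. For $p=0$ it forces $FSx=0$, and then
$FSE^ix=SFE^ix$ for all $i$.
\end{proof}

\subsection{A criterion of integrability.}
We call a graded $\g[t]$-module locally finite if it is a sum of
finite-dimensional graded submodules.

\begin{opr}
A Lefschetz module is a locally finite graded $\g[t]$-module $X$ such that
for every $r\ge0$ the map
\begin{equation}\label{lef}
E^r:\ \{x\in X:\ h_\theta x=(k+r)x\}\to\{x\in X:\ h_\theta x=(k-r)x\}
\end{equation}
is bijective.
\end{opr}
Each $L_\mu$ is a Lefschetz module. The converse rests on a principle
familiar from the theory of Demazure functors \cite{J}: an integrable action
of a minimal parabolic subalgebra is determined by the action of the Borel
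subalgebra.

\begin{prop}\label{crit}
The action of $\g[t]$ on a Lefschetz module $X$ extends uniquely to an
integrable graded action of $\gh$ of level $k$. The resulting module is a
direct sum of modules $L_\mu$ with shifted gradings. Graded
$\g[t]$-homomorphisms between Lefschetz modules commute with $\gh$.
\end{prop}
\begin{proof}
Let $c$ act by $k$, and define $F$ by lemma \ref{sl2}a). The uniqueness of
$F$ and the last assertion follow from lemma \ref{sl2}b). We must check the
defining relations of $\gh$ that involve $F$, since the others hold in
$\g[t]\oplus\C c$. The relation $[E,F]=H$ holds by construction.

Let $d$ be the degree operator on $X$. The operators $d-H/2$ and
$h+\theta(h)H/2$, $h\in\h$, commute with $E$ and $H$, and hence with $F$. So
$F$ has degree $-1$ and weight $\theta$.

Let $i\ne0$ and let $N\subset\g[t]$ be the span of the elements
$(\ad E)^je_i$. It is a finite-dimensional $\s$-submodule of $\gh$ with lowest
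vector $e_i$. The action map $N\T X\to X$ commutes with $E$ and $H$, and hence
with $F$. Applying this to $e_i\T x$, we get $[F,e_i]=0$ on $X$.

Let $i\ne j$ and consider the operator $S=(\ad f_i)^{1-a_{ij}}f_j$ on $X$. The
relations already checked give $[e_i,S]=0$ and $[h_i,S]=(a_{ij}-2)S$. Lemma
\ref{sl2}b), applied to $e_i,h_i,f_i$, gives $S=0$.

Thus $X$ is an integrable $\gh$-module. A finite-dimensional graded
$\g[t]$-submodule generates a $\gh$-submodule from the category $\mathcal O$,
which is completely reducible. So $X$ is a sum of irreducible highest weight
modules.
\end{proof}

\begin{cor}\label{ext}
Let $X'$ be a graded submodule of a locally finite graded $\g[t]$-module $X$.
If $X'$ and $X/X'$ are Lefschetz modules, then so is $X$, and $X'$ is a
graded direct summand of $X$.
\end{cor}
\begin{proof}
The maps (\ref{lef}) for $X$ are bijective by the five lemma. Now apply
proposition \ref{crit}.
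\end{proof}

\section{$\gh$-modules. The inductive limit.}
\subsection{The connecting maps.}
\begin{opr}\label{hw}
A highest weight module is a finite-dimensional $\g[t]$-module $T$ with a
cyclic weight vector $u\ne0$ such that $\n_+[t]u=0$ and
$\h[t]u\subset\End_{\g[t]}(T)\,u$.
\end{opr}
In the main examples $\h[t]u\subset\C u$; the extra generality is used only
in subsection \ref{dep}. If $u$ has weight $\la$, then all weights of $T$ are
$\le\la$, and
\begin{equation}\label{top}
T_\la=U(\h[t])u=\End_{\g[t]}(T)\,u.
\end{equation}
The module $D$ with the extremal vector $v$ is a highest weight module of
weight $k\theta$.

The annihilator of $T$ in $\g[t]$ has the form $\g\T p(t)\C[t]$. We call the
set of roots of $p$ the support of $T$. If several modules have disjoint
supports, then by the Chinese remainder theorem $\g[t]$ acts on the factors of
their tensor product independently. Hence a tensor product of highest weight
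modules with disjoint supports is a highest weight module. This applies to
(\ref{T}).

Let $(T,u)$ be a highest weight module of weight $\la$, let $a=\la(h_\theta)$,
and let $y$ be a point outside the support of $T$. Put
$$T'=T\T D(y),\qquad u'=u\T v,\qquad
Y_y=e_\theta^{\,a}\,(f_\theta\T(t-y))^{a+k}.$$
The element $Y_y$ is modelled on the proof of \cite[Proposition 3.1]{FF1}.
The passage through a parabolic subalgebra in part b) below follows an idea
used in \cite{FL,N}.

\begin{lem}\label{step}
a). There is an automorphism $\alpha$ of $T$ such that the embedding
$\iota:T\to T'$, $\iota(x)=\alpha(x)\T v_0$, satisfies $\iota(u)=Y_yu'$. In
particular, $\iota(T^{\le m})\subset (T')^{\le m+a+k}$.

b). The induced homomorphism $\gr T\to\gr T'$ of degree $a+k$ is a
composition $\gr T\to N\to\gr T'$, where $N$ is a finite-dimensional
$\s$-module and both maps commute with $E$ and $H=k-h_\theta$.
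\end{lem}
\begin{proof}
A shift of $t$ preserves the filtration on $U(\g[t])$ and acts trivially on
the associated graded algebra. So we may assume $y=0$. Then $t$ is invertible
modulo $p(t)$, so $T$ is a $\gh$-module of level $0$, and $T'$ lies in the
level $k$ module $T\T L_0$.

a). The eigenvalues of $h_\theta$ on $T$ lie in $[-a,a]$, so $Fu=0$ and
$E^{a+1}u=0$. Also $Fv=0$, $E^{k+1}v=0$, and $E^kv$ is a nonzero multiple of
$v_0$. Therefore
\begin{equation}\label{Eu}
Fu'=0,\qquad E^{a+k}u'=\kappa\, E^au\T v_0\quad\text{with }\kappa\ne0.
\end{equation}
Thus $Y_0u'=Pu\T v_0$, where $P=\kappa\, e_\theta^aE^a$. On $T$ the operator
$E^a$ maps the eigenspace $h_\theta=a$ bijectively onto the eigenspace
$h_\theta=-a$, and $e_\theta^a$ maps it bijectively back. Since $P$ has weight
zero, it is bijective on $T_\la$. By (\ref{top}) there are endomorphisms
$\alpha,\beta$ of $T$ with $Pu=\alpha(u)$ and $P\beta(u)=u$. Then
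$\beta\alpha(u)=\beta(Pu)=u$, so $\alpha$ is invertible.

b). Let $w_0$ be the longest element of the Weyl group $W$ of $\g$. Let
$\sigma$ be a representative of $s_\theta w_0$ in the simply connected group.
Since $s_\theta w_0$ fixes $\theta$, conjugation by $\sigma$ multiplies $E$
and $F$ by nonzero scalars. In particular, $F\sigma u'=0$. Consider the graded
subalgebras
$$\bb=\h\oplus\n_+,\qquad \mathfrak i=\bb\oplus t\g[t],\qquad
\mathfrak p=\mathfrak i\oplus\C c\oplus\C F.$$
By the PBW theorem,
$$X^{\le m}:=U(\mathfrak p)_{\le m}\,\sigma u'
=U(\mathfrak i)_{\le m}\,\sigma u'\subset (T')^{\le m}.$$
So $N=\bigoplus_m X^{\le m}/X^{\le m-1}$ is a finite-dimensional graded
$\mathfrak p$-module of level $k$, with an $\mathfrak i$-homomorphism to
$\gr T'$. It remains to show that $\iota(T^{\le m})\subset X^{\le m+a+k}$.

The vector $u^-=\sigma f_\theta^au$ has weight
$s_\theta w_0s_\theta\la=w_0\la$. It generates the $\g$-module $U(\g)u$ and is
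killed by $\n_-[t]$. Hence $T^{\le m}=U(\bb[t])_{\le m}u^-$. By (\ref{Eu}),
the vector $E^{a+k}u'$ has $h_\theta$-weight $-a$ and is killed by
$f_\theta$. So
$$\iota(u^-)=\sigma f_\theta^ae_\theta^aE^{a+k}u'\in
\C\,\sigma E^{a+k}u'=\C\,E^{a+k}\sigma u'\subset X^{\le a+k}.$$
Since $\bb[t]\subset\mathfrak i$, the required inclusion follows.
\end{proof}

\subsection{Construction of $L^T$.}
Choose distinct points $y_1,y_2,\ldots$ outside the support of $T$, and put
$$T_s=T\T D(y_1)\T\ldots\T D(y_s),\qquad u_s=u\T v^{\T s},\qquad
n_s=sa+ks^2.$$
The vector $u_s$ has $h_\theta$-weight $a+2ks$, and $n_{s+1}-n_s=a+2ks+k$.
Lemma \ref{step} gives embeddings $T=T_0\subset T_1\subset\ldots$ with
$T_s^{\le m+n_s}\subset T_{s+1}^{\le m+n_{s+1}}$. The induced maps
$\gr T_s\to\gr T_{s+1}$ are given by (\ref{map}).

\begin{opr}
$L^T=\varinjlim\gr T_s$, where the grading of $\gr T_s$ is shifted so that
the class $\bar u_s$ of $u_s$ has degree $-n_s$.
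\end{opr}
Inductive limits are exact, so we also have
\begin{equation}\label{inf}
L^T=\gr T_\infty,\qquad\text{where}\quad T_\infty=\bigcup_sT_s,\quad
T_\infty^{\le m}=\bigcup_sT_s^{\le m+n_s}\quad(m\in\Z).
\end{equation}

\begin{prop}\label{integr}
$L^T$ is a Lefschetz module. Hence it is an integrable $\gh$-module of level
$k$.
\end{prop}
\begin{proof}
It is locally finite by construction. By lemma \ref{step}b), as a space with
the operators $E$ and $H$ it is an inductive limit of finite-dimensional
$\s$-modules. In each of them $E^r$ maps the eigenspace $H=-r$ bijectively
onto the eigenspace $H=r$. An inductive limit of bijections is a bijection.
\end{proof}

\section{Multiplicities in $L^T$. Conformal blocks.}
\subsection{Filtered conformal blocks.}
Let $\oL_\mu$ be the direct product of the graded components of $L_\mu$. It
is a $\gh$-module, equal to the full dual of $L_\mu^\vee$. For
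$\xi\in\oL_\mu$ let $\deg\xi$ be the largest degree of a nonzero component of
$\xi$, with $\deg0=-\infty$. Put
$$B_\mu(T)=\Hom_{\g[t]}(T,\oL_\mu),\qquad
B_\mu^j(T)=\{\phi\in B_\mu(T):\ \deg\phi(u)\le-j\}.$$
The space $B_\mu(T)$ is dual to $(L_\mu^\vee\T T)_{\g[t]}$. It is
finite-dimensional, since $L_\mu^\vee$ is generated over $\g[t]$ by its
component of degree $0$. The subspace $B_\mu^{j+1}(T)$ is the annihilator of
$(L_\mu^\vee)_{\le j}\T u$. Thus for all $j\in\Z$ the degree $j$ component of
$C_\mu(T)$ is dual to $B_\mu^j(T)/B_\mu^{j+1}(T)$.

The next lemma is a filtered form of the propagation of vacua \cite{TUY,B},
with $D$ in place of the vacuum module. We keep the notation of lemma
\ref{step}.

\begin{lem}\label{prop}
The map $B_\mu(T')\to B_\mu(T)$, $\phi\mapsto\phi\iota$, is bijective, and
$$\deg\phi(\iota(u))=\deg\phi(u')+a+k.$$
\end{lem}
\begin{proof}
In $L_\mu$ the operator $E^{a+k}$ maps the eigenspace $h_\theta=a+2k$
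bijectively onto the eigenspace $h_\theta=-a$, on which $e_\theta^a$ is
injective. So
\begin{equation}\label{Yinj}
Y_0\text{ is injective on the eigenspace }h_\theta=a+2k\text{ of }L_\mu.
\end{equation}
Let $\phi\ne0$. Then $\phi(u')\ne0$, and its top component $\xi$ lies in this
eigenspace. The element $Y_y-Y_0$ has degree less than $a+k$. Hence the top
component of $\phi(\iota(u))=Y_y\phi(u')$ is $Y_0\xi\ne0$. This proves the
formula for the degrees and the injectivity.

We turn to the surjectivity. The Sugawara construction gives an operator
$\partial$ of degree $-1$ on $L_\mu$ with $[\partial,x\T p]=-x\T p'$. Its
exponentials act on $\oL_\mu$ and identify this $\g[t]$-module with all its
shifts $\oL_\mu(z)$. So we may again assume $y=0$ and regard $T$ as a
$\gh$-module of level $0$.

An element $\psi\in B_\mu(T)$ is a $\g[t]$-invariant vector of the level $k$
module $T^*\T\oL_\mu$. In particular, $E\psi=0$ and $H\psi=k\psi$. The weights
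of $L_\mu$ form finite strings in the direction of the root of $E$. Hence
$\oL_\mu$, and with it $T^*\T\oL_\mu$, is a direct product of
finite-dimensional $\s$-modules. It follows that $F^{k+1}\psi=0$. The defining
relations of $L_0$ are $\g[t]v_0=0$, $cv_0=kv_0$ and $F^{k+1}v_0=0$. So there
is a homomorphism $L_0\to T^*\T\oL_\mu$ sending $v_0$ to $\psi$. Restricting
it to $D$, we get $\phi\in B_\mu(T')$ with $\phi(x\T v_0)=\psi(x)$, that is,
$\phi\iota=\psi\alpha$. Since $\alpha$ is invertible, the map is onto.
\end{proof}

\subsection{The main theorem.}
\begin{theorem}\label{main}
Let $T$ be any highest weight module and let $y_1,y_2,\ldots$ be distinct
points outside its support. Then $L^T$ is an integrable $\gh$-module of level
$k$, and as graded $\gh$-modules
$$L^T\cong\bigoplus_{\mu\in P_k}C_\mu(T)\T L_\mu.$$
\end{theorem}
\begin{proof}
Fix $\mu\in P_k$ and $j\in\Z$, and write $B^j=B_\mu^j(T)$. Let $A^j$ be the
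space of $\g[t]$-homomorphisms $L^T\to L_\mu$ of degree $-j$. By propositions
\ref{crit} and \ref{integr}, $L^T$ is a direct sum of irreducible modules, and
$A^j$ is dual to the multiplicity space of the copy of $L_\mu$ with highest
vector in degree $j$. So it is enough to construct an isomorphism
$B^j/B^{j+1}\to A^j$.

By lemma \ref{prop}, each $\phi\in B_\mu(T)$ extends uniquely to a
homomorphism $T_\infty\to\oL_\mu$, and $\deg\phi(u_s)=\deg\phi(u)-n_s$.
Comparing with (\ref{inf}), we see that
\begin{equation}\label{filt}
\phi\in B^j\iff\deg\phi(x)\le m-j\ \text{ for all }m\text{ and all }
x\in T_\infty^{\le m}.
\end{equation}
For $\phi\in B^j$, send the class of $x\in T_\infty^{\le m}$ to the component
of $\phi(x)$ of degree $m-j$. This defines a linear map $B^j\to A^j$. By
(\ref{filt}) its kernel is $B^{j+1}$.

To prove that it is onto, consider the Rees module
$R=\bigoplus_{m\in\Z}T_\infty^{\le m}$. It is a graded $\g[t]$-module, with
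$\g\T t^i$ acting from the $m$-th summand to the $(m+i)$-th one. The inclusions
$T_\infty^{\le m}\subset T_\infty^{\le m+1}$ define an injective endomorphism
$\hbar$ of $R$ of degree $1$, and $R/\hbar R=L^T$. The module $R/\hbar^iR$ is
locally finite, being the inductive limit of the finite-dimensional modules
$\bigoplus_mT_s^{\le m}/T_s^{\le m-i}$. We have exact sequences
\begin{equation}\label{seq}
0\longrightarrow R/\hbar^iR\stackrel{\hbar}{\longrightarrow}
R/\hbar^{i+1}R\longrightarrow L^T\longrightarrow0,\qquad i\ge1.
\end{equation}
By corollary \ref{ext} and induction, all $R/\hbar^iR$ are Lefschetz modules
and all the sequences (\ref{seq}) split.

Let $\phi_0\in A^j$. Using the splittings, choose successively homomorphisms
$$\phi_i:R/\hbar^{i+1}R\to L_\mu\quad\text{of degree }-j-i,\qquad
\phi_i\hbar=\phi_{i-1}\quad(i\ge1).$$
We regard them as maps on $R$; then $\phi_0\hbar=0$. For
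$x\in T_\infty^{\le m}$ let $x_m$ be the same vector in the $m$-th summand of
$R$, and put
$$\phi(x)=\sum_{i\ge0}\phi_i(x_m).$$
The $i$-th term has degree $m-j-i$, so the sum is an element of $\oL_\mu$. It
does not depend on $m$, because $x_{m+1}=\hbar x_m$. The map
$\phi:T_\infty\to\oL_\mu$ commutes with $\g[t]$, since every $\phi_i$ does. By
(\ref{filt}) it belongs to $B^j$, and its image in $A^j$ is $\phi_0$.
\end{proof}

\subsection{Verlinde numbers. Infinite tensor products.}
The level $k$ Verlinde algebra of $\g$ is commutative and has a basis
$[\mu]$, $\mu\in P_k$, with unit $[0]$. Its structure constants are
nonnegative, and $[0]$ occurs in $[\mu][-w_0\mu]$. Put
$[T]=\sum_\mu\dim B_\mu(T)\,[\mu]$. The following is the multiplicative
formula of \cite[Section 2.3]{FJKLM}, applied to the antipodes of the
annihilators of the cyclic vectors. For $\pi_i=V(\la_i)$, $\la_i\in P_k$, it
is the fusion rule of \cite{TUY} (see also \cite{B}).

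\begin{utv}\label{mult}
For the module (\ref{T}) one has $[T]=[\pi_1]\cdots[\pi_n]$.
\end{utv}

The vectors of $\oL_\mu$ killed by $t\g[t]$ form the top component $V(\mu)$.
So $[V(\la)]=[\la]$ for $\la\in P_k$, and $[V(\la)]=0$ otherwise. Theorem
\ref{main} now gives:

\begin{cor}\label{Ver}
Let $\la_1,\ldots,\la_n\in P_k$. For any choice of the points, the
multiplicity of $L_\mu$ in $\varinjlim V(\la_1)*\ldots*V(\la_n)*D^{*s}$ is the
coefficient of $[\mu]$ in $[\la_1]\cdots[\la_n]$. If instead some $\la_i$ lies
outside $P_k$, the limit is zero.
\end{cor}

\begin{cor}\label{tensor}
Let $\pi_i=V(\la_i)$, $\la_i\in P_k$. Then $L^T$ is the union of a chain of
graded $\g[t]$-submodules $N_0\subset N_1\subset\ldots$ such that
$N_s\cong\pi_1\T\ldots\T\pi_n\T D^{\T s}$ as $\g$-modules.
\end{cor}
\begin{proof}
Let $N_s$ be the associated graded module of $T_s$ for the filtration
$T_s\cap T_\infty^{\le m}$. These modules form a chain with union $L^T$. It is
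enough to show that the submodule $J=\bigcap_mT_\infty^{\le m}$ is zero.

The algebra $t\g[t]$ acts on $D$ nilpotently, with invariants $\C v_0$. Since
$\g[t]$ acts on the factors of $T_s$ independently, every nonzero submodule of
$T_s$ meets $T\T v_0^{\T s}$. The latter is the image of $T$, and it is
irreducible. So if $J\ne0$, then $u\in J$. By (\ref{filt}), all the spaces
$B_\mu(T)$ are then zero, and $[\la_1]\cdots[\la_n]=0$. This is impossible,
because $[0]$ occurs in $\prod_i[\la_i][-w_0\la_i]$.
\end{proof}

The multiplicities can also be read off from a single finite fusion product.

\begin{cor}
For any highest weight module $T$ and all large $s$,
$$\dim\Hom_{\g[t]}(\gr T_s,L_\mu)=\dim C_\mu(T).$$
\end{cor}
\begin{proof}
The spaces on the left are finite-dimensional and graded. By (\ref{Yinj}),
applied to $T_s$, the restriction from $\gr T_{s+1}$ to $\gr T_s$ is injective
on them. So it is bijective for large $s$, and the stable space is
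$\bigoplus_jA^j$.
\end{proof}

\section{Explicit calculations}
\subsection{Demazure factors. The alternating formula.}
Let $\widehat W$ be the affine Weyl group and $\veps$ its sign character. Let
$\La_0$, $\delta$ and $\widehat\rho$ have their usual meaning, and put
$w\cdot\La=w(\La+\widehat\rho)-\widehat\rho$. We identify coweights with
weights by means of the normalized form. We write $t_\gamma$ for the
translation by a coweight $\gamma$, so that $t_\theta=s_0s_\theta$, and
$\Delta_w$ for the Demazure operator of an element $w$ of the extended affine
Weyl group. Let $v(\xi)$ denote an extremal vector of weight $\xi$ in an
irreducible integrable highest weight module. For dominant $\nu$ and $l\ge1$
put $D(l,\nu)=U(\g[t])\,v(l\La_0+\nu)$. Up to a shift of the grading,
$D=D(k,k\theta)$.

In this subsection we assume that
\begin{equation}\label{dem}
\pi_i=D(l_i,l_i\gamma_i)\quad(i<n),\qquad \pi_n=D(l_n,\nu),\qquad
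k=l_0\ge l_1\ge\ldots\ge l_n\ge1,
\end{equation}
where the $\gamma_i$ are dominant coweights and $\nu$ is a dominant weight.
For simply laced $\g$ this includes any collection of Kirillov--Reshetikhin
modules of levels at most $k$ \cite{FoL}. Put
$$\xi_i=t_{\gamma_1+\ldots+\gamma_i}\bigl((l_i-l_{i+1})\La_0\bigr)\quad
(0\le i<n),\qquad
\xi_n=t_{\gamma_1+\ldots+\gamma_{n-1}}(l_n\La_0+\nu).$$
In the next statement, the isomorphism is
\cite[Theorem B and Section 1.5]{Du}. The character is given by the formula of
\cite{LLM} for generalized Demazure modules. The vector $v(\xi_0)$ is
$\g[t]$-invariant and serves only to make the level equal to $k$.

\begin{utv}\label{gen}
For any choice of the points, the fusion product of the modules (\ref{dem}) is
isomorphic, up to a shift of the grading, to
$G=U(\g[t])\,\bigl(v(\xi_0)\T\ldots\T v(\xi_n)\bigr)$, and
$$\ch G=e^{(l_0-l_1)\La_0}\Delta_{t_{w_0\gamma_1}}\Bigl(e^{(l_1-l_2)\La_0}
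\cdots\Delta_{t_{w_0\gamma_{n-1}}}\bigl(e^{(l_{n-1}-l_n)\La_0}
\ch D(l_n,\nu)\bigr)\cdots\Bigr).$$
\end{utv}

For $\mu\in P_k$ and $w\in\widehat W$ define $\mu_w$ and $d_w$ by
$$w\cdot(k\La_0+\mu)=k\La_0+\mu_w-d_w\delta.$$
We write $\ch_q$ for the graded dimension, and $[M:V(\la)]_q$ for the graded
multiplicity of $V(\la)$ in a graded $\g$-module $M$.

\begin{theorem}\label{alt}
For the factors (\ref{dem}), all the maps (\ref{map}) are injective, and
$$\ch_qC_\mu(T)=\sum_{w\in\widehat W,\ \mu_w\ \mathrm{dominant}}
\veps(w)\,q^{d_w}\,[\pi_1*\ldots*\pi_n:V(\mu_w)]_q.$$
In particular, the graded module $L^T$ does not depend on any of the points.
\end{theorem}
\begin{proof}
Putting $s$ copies of $D$ in front of the list (\ref{dem}) replaces each
$\xi_i$ by $t_{s\theta}\xi_i$ and adds trivial factors of level $0$. So by
statement \ref{gen},
$$\gr T_s\cong G_s=U(\g[t])\eta_s,\qquad
\eta_s=\bigotimes_i v(t_{s\theta}\xi_i),\qquad
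\ch G_{s+1}=\Delta_{t_{-\theta}}\ch G_s.$$
Let $\xi=t_{s\theta}\xi_i$, let $l$ be its level, and let
$b=\xi(h_\theta)\ge0$. The vector $v(t_\theta\xi)$ is a lowest vector for
$\s$, of weight $-(b+l)$. Up to nonzero scalars, $E^{b+l}$ takes it to
$v(s_\theta\xi)$, and $e_\theta^b$ takes $v(s_\theta\xi)$ to $v(\xi)$. In both
cases higher powers give zero. The sums of $b$ and of $l$ over $i$ are $a+2ks$
and $k$. Hence the operator in (\ref{map}) takes $\eta_{s+1}$ to a nonzero
multiple of $\eta_s$. So, up to scalars, the maps (\ref{map}) are the
inclusions $G_s\subset G_{s+1}$.

We now grade all the modules $\gr T_s$ as submodules of $L^T$. Let
$\La=k\La_0+\mu+j\delta$. For a character $f=\sum f_\xi e^\xi$ put
$$m(f)=\sum_{w\in\widehat W}\veps(w)f_{w\cdot\La}.$$
The difference $\Delta_{s_i}e^\xi-e^\xi$ is invariant under the shifted action
of $s_i$, so $m$ vanishes on it. Therefore $m(\ch\gr T_s)$ does not depend on
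$s$.

The character of $L^T$ is $\widehat W$-invariant, so its coefficients at
$w\cdot\La$ and at $\La+\widehat\rho-w^{-1}\widehat\rho$ are equal. Since
$L^T$ lies in the category $\mathcal O$, they vanish for all but finitely many
$w$. Thus $m(\ch L^T)$ is the coefficient of $e^{\La+\widehat\rho}$ in
$\ch L^T\cdot\sum_w\veps(w)e^{w\widehat\rho}$. By the Weyl--Kac formula and
theorem \ref{main}, it is the coefficient of $q^j$ in $\ch_qC_\mu(T)$. The
injectivity gives $m(\ch L^T)=m(\ch\gr T_s)$ for large $s$, and the right side
equals $m(\ch\gr T)$. Hence
$$\ch_qC_\mu(T)=\sum_{w\in\widehat W}\veps(w)\,q^{d_w}\ch_q(\gr T)_{\mu_w}.$$
On each coset $Ww$ the number $d_w$ is constant, and exactly one of the
weights $\mu_w$ is dominant. Summing over each coset with the help of the Weyl
character formula, we get the theorem.
\end{proof}

\begin{rem}
For $\g=\slt$ one has $\C^{l+1}=D(l,l\theta/2)$. By statement \ref{gen}, two
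factors $\C^{k+1}$ have the same effect as one factor $D$. So $L^T$ is the
module constructed in \cite{FF1}, after the change $t\to t^{-1}$.
\end{rem}

\subsection{Dependence on the points.}\label{dep}
In the generality of theorem \ref{main}, no formula for the graded
multiplicities can ignore the points $z_i$. Let $\g=\mathfrak{sl}_3$ and
$b\in\C$. Consider the $\g$-module $M_b=\g\oplus\g\epsilon$, with summands in
degrees $0$ and $1$. Let $t^2\g[t]$ act by zero, let $\g t$ kill $\g\epsilon$,
and put
$$(xt)\,x'=\Bigl([x,x']+b\bigl(xx'+x'x-\tfrac23\operatorname{tr}(xx')\bigr)
\Bigr)\epsilon,\qquad x,x'\in\g.$$
This is a graded $\g[t]$-module, and multiplication by $\epsilon$ (with
$\epsilon^2=0$) is an endomorphism of it. For
$h=\operatorname{diag}(x_1,x_2,x_3)\in\h$ we have
\begin{equation}\label{ht}
(ht)\,e_\theta=\bigl(x_1-x_3+b(x_1+x_3)\bigr)\,e_\theta\epsilon.
\end{equation}
So $M_b$ is a highest weight module with cyclic vector $e_\theta$.

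\begin{prop}\label{ex}
Let $T=M_1(z_1)\T M_2(z_2)\T M_3(z_3)\T M_4(z_4)$ and $k\ge8$. The polynomial
$\ch_qC_{4\theta}(T)$ equals $\ch_q(\gr T)_{4\theta}$, and it is different for
the two choices $z_i=i$ and $z_i=i^2$.
\end{prop}
\begin{proof}
Put $\la=4\theta\in P_k$. We have $B_\la(T)=\Hom_{\g[t]}(L_\la^\vee,T^*)$. The
$\g[t]$-module $L_\la^\vee$ is generated by its lowest vector, subject to the
relations of $V(\la)^*$ and to the vanishing of $E^{k-7}$ on this vector. Every
vector of the lowest weight $-\la$ in $T^*$ satisfies these relations. So
$B_\la(T)=(T_\la)^*$, and $B_\la^{j+1}(T)$ is the annihilator of
$T_\la\cap T^{\le j}$. This proves the first assertion.

The space $T_\la$ is $\C[\epsilon_1,\ldots,\epsilon_4]/(\epsilon_i^2)$, and
$T_\la\cap T^{\le j}=U(\h[t])_{\le j}\cdot1$. By (\ref{ht}), for $r\ge1$ the
element $ht^r$ acts as multiplication by a constant plus
$$r\sum_{i=1}^4z_i^{r-1}\bigl(x_1-x_3+i(x_1+x_3)\bigr)\epsilon_i.$$
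So $T_\la\cap T^{\le2}$ is spanned by $1$, the linear forms
$$\sum\epsilon_i,\qquad\sum i\epsilon_i,\qquad\sum z_i\epsilon_i,\qquad
\sum iz_i\epsilon_i,$$
and the quadratic monomials in the first two of them. The quadratic monomials
do not involve the $z_i$. The linear forms span a space of dimension $3$ for
$z_i=i$, and of dimension $4$ for $z_i=i^2$.
\end{proof}

\begin{rem}
In particular, the graded character of $M_1*M_2*M_3*M_4$ depends on the
points. So \cite[Conjecture 1.8(i)]{FL} fails in the generality in which it is
stated there, that of arbitrary graded cyclic modules. The highest weight
space of $M_b$ is two-dimensional, and the example says nothing about the
conjecture for irreducible factors or for quotients of local Weyl modules.
\end{rem}

\end{document}
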